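# The germs $z+z^2$ and $z/(1+z)$ generate a free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the germs $z+z^2$ and $z/(1+z)$ satisfy no relation under composition. Equivalently, $x+1$ and $x+1/x$ generate a free group of germs at infinity. The proof follows square classes through the tower of function fields attached to a word.

## 0. Introduction

Let $\mathrm{Diff}(\mathbb C,0)$ be the group of germs of holomorphic diffeomorphisms fixing $0$. Two elements of infinite order generate a free group after a generic conjugation of one of them ([MRR]; see also the appendix of [CCGS]). On the other hand, non-commuting germs can satisfy unexpected relations [EV].

Few explicit pairs are known to be free. S. White [W] proved that $x+1$ and $x^p$ generate a free group when $p$ is an odd prime. S. D. Cohen [C] extended this to translations and positive rational powers, and D. Panazzolo [P] generalized Cohen's theorem. It follows from [C], for example, that $z/(1+z)$ and $z/\sqrt{1+z^2}$ are free generators.

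Homographies tangent to the identity commute with each other. The simplest non-commuting rational germs tangent to the identity are therefore
$$h(z)=\frac z{1+z},\qquad P(z)=z+z^2. \tag{0.1}$$
The theorems above do not cover this pair, since the fixed point of $h$ is not a critical point of $P$. To our recollection, the question of its freeness is due to D. Cerveau; see [CD] for related problems. We know of no earlier answer.

**Theorem.** *The germs $h$ and $P$ generate a free group of rank two.*

In the coordinate $x=1+1/z$, they become $T$ and $T^{-1}A$, where
$$T(x)=x+1,\qquad A(x)=x+\frac1x. \tag{0.2}$$
Here products mean composition in the group $\mathcal G$ of series $x+a_0+a_1x^{-1}+\cdots$ with rational coefficients. We will prove that $T$ and $A$ are free generators. In particular, the conjugates $x+1/(x-n)$, $n\in\mathbb Z$, form a basis of a free group of infinite rank.

Following [W] and [C], we study the field generated by the successive partial products of a word. If each letter $A^{-1}$ doubled this field, the theorem would follow at once. This is false. Putting $B(x)=x+2/x$, we have
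$$(T^{-3}A^{-1}T^4AT^{-3})^n=BT^{-2n}B^{-1}. \tag{0.3}$$
The left side contains $n$ letters $A^{-1}$, yet it is an algebraic function of degree two. We remove some of these coincidences by enlarging the alphabet, and then keep track of those that remain. The use of norms of square classes in quadratic towers is familiar from the Galois theory of iterated polynomials, cf. [S].

In §1 we construct reduced words in the larger alphabet. In §2 we prove three lemmas about finite sets of algebraic integers. In §3 we use them to control the square roots in the tower and deduce the theorem.

## §1. Reduced words

**1.1. Notation.** Put $k=\overline{\mathbb Q}$. A set is *Galois stable* if it is preserved by $\mathrm{Gal}(k/\mathbb Q)$. It is *integral* if it consists of algebraic integers; in particular, it does not contain $\infty$.

Modulo squares, a function in $k(x)^\times$ is determined by the points of $\mathbb P^1(k)$ where its order is odd. We thus identify *classes* modulo squares with finite sets of even cardinality. Multiplication becomes symmetric difference, written $+$, and the empty class is $0$. For a rational function $\Phi$, the pullback $\Phi^*S$ consists of the points of $\Phi^{-1}(S)$ where the local degree is odd.

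We write "$f\sim g$ in $K$" when $f/g$ is a square in $K$. If $K'$ is obtained from $K$ by adjoining the square roots of a group $H$ of classes, then $f\in K^\times$ is a square in $K'$ exactly when $f\sim\pi$ in $K$ for some $\pi\in H$. We refer to this as Kummer theory.

Besides $A$ and $B$ we need
$$D(x)=\frac{(x^2+1)^2}{x^3-x}=\Bigl(x-\frac1x\Bigr)+\frac4{x-1/x}.$$
For $X=A,B,D$, the extension $k(x)/k(X)$ is Galois, and its group $G_X$ has exponent two. We single out an involution $\sigma_X\in G_X$:

| $X$ | $\sigma_X(x)$ | branch values |
|---|---|---|
| $A$ | $1/x$ | $\pm2$ |
| $B$ | $2/x$ | $\pm2\sqrt2$ |
| $D$ | $-1/x$ | $0,\pm4$ |

The other involutions $\sigma_\pm\in G_D$ are those preserving $B(x\pm1)$.

Let $\mathcal K_X$ be the group of even subsets of the set of branch values. Its square roots generate $k(x)$ over $k(X)$. The square root of the class $\{\pm4\}\in\mathcal K_D$ is fixed by $\sigma_D$.

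**1.2. Admissible words.** Direct substitution gives
$$D=T^2AT^{-3}BT=T^{-2}AT^3BT^{-1}. \tag{1.1}$$
Let $\Gamma$ be the abstract group with generators $T,A,B,D$ and relations (1.1). It is the HNN extension of the free group $F=F(T,A)$ given by (0.3) with $n=1$. Hence $F$ embeds in $\Gamma$. Replacing $T$ by $T^{-1}$ defines an automorphism of $\Gamma$, which we call the *mirror*.

Consider a word
$$W=T^{a_N}X_N^{e_N}\cdots T^{a_1}X_1^{e_1}T^{a_0},\qquad X_i\in\{A,B,D\},\quad e_i=\pm1,\quad a_i\in\mathbb Z. \tag{1.2}$$
Its *letters* are the $X_i^{e_i}$. A letter is *down* if $e_i=1$ and *up* if $e_i=-1$. A subword $XT^{-c}Z^{-1}$ is a *peak*, and a subword $Y^{-1}T^aX$ is a *valley*.

We call $W$ *admissible* if every letter other than $A^{\pm1}$ belongs to a peak $XT^{-c}Z^{-1}$ in which $X,Z\in\{B,D\}$ and $c$ has the parity of the number of $D$'s among $X,Z$. Every word in $T$ and $A$ is admissible.

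The following identities hold in $\Gamma$:
$$
\begin{aligned}
\text{(a)}&&AT^{-3}B&=T^{-2}DT^{-1},\\
\text{(b)}&&A^{-1}T^{-2}D&=T^{-3}BT,\\
\text{(c)}&&DT^{-1}B^{-1}&=T^2AT^{-3},\\
\text{(d)}&&A^{-1}T^4AT^{-6}A^{-1}&=T^3BT^{-3}D^{-1}T^{-2},\\
\text{(e)}&&DT^{-2}D^{-1}&=T^2AT^{-6}A^{-1}T^2,\\
\text{(f)}&&D^{-1}T^{-4}D&=TB^{-1}T^{-6}BT,\\
\text{(g)}&&D^{-1}T^6AT^{-6}A^{-1}&=T^{-1}B^{-1}T^6BT^{-3}D^{-1}T^{-2},\\
\text{(h)}&&BT^{-2}B^{-1}&=T^{-3}A^{-1}T^4AT^{-3}.
\end{aligned}\tag{1.3}
$$
An admissible word is *reduced* if it contains no $XX^{-1}$, no $X^{-1}X$, and no left side of (1.3), up to inversion and mirror. The inverse of a reduced word is reduced.

**1.2.1. Lemma.** *Every element of $F$ is represented in $\Gamma$ by a reduced word.*

**Proof.** Cancellations and the substitutions (1.3) preserve admissibility. Attach four numbers to a word:

1. the number of letters;
2. the number of letters $D^{\pm1}$;
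3. the sum of the numbers of letters to the right of each $D^{-1}$ and to the left of each $D$;
4. the number of letters $B^{\pm1}$.

Cancellations and (a)–(d) lower the first number. The substitutions (e) and (f) lower the second, (g) lowers the third, and (h) lowers the fourth. In each case the earlier numbers are unchanged. The process therefore terminates. Q.E.D.

From now on all words are reduced.

**1.3. Valleys.** To a down letter $X$ we attach a group $\mathcal H_X\supset\mathcal K_X$ of classes on its target line. If $X=A$ belongs to a peak $AT^{-c}A^{-1}$, then $\mathcal H_X$ consists of the even subsets of $\{2,-2,-c\}$. Otherwise $\mathcal H_X=\mathcal K_X$. For an up letter, we use the corresponding down letter of the inverse word.

A *seed* is a set of two rational integers, or a set $\{b\pm2\sqrt2\}$ with $b\in\mathbb Z$. Every nonzero element of $\mathcal H_X$ is a seed.

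**1.3.1. Lemma.** *At a valley $Y^{-1}T^aX$, identify the two target lines by $T^a$. Then $\mathcal K_X\cap\mathcal K_Y=0$. Moreover, a nonzero element of $\mathcal H_X\cap\mathcal K_Y$ can occur only for $X=A$, $Y=D$, and it is the class $\{\pm4\}\in\mathcal K_D$.*

**Proof.** A nonzero element of $\mathcal K_X\cap\mathcal K_Y$ gives a cancellation or one of the patterns (b), (f).

It remains to exclude a pair $\{-c,2\}$ or $\{-c,-2\}$ whose points differ by $4$, where $c\ne\pm2$. Up to mirror, $c=6$ and the pair is $\{-6,-2\}$. If $Y=A$, then $a=4$, which is (d). If $Y=D$, then $a=6$ or $a=2$, which is (g) or (b). Q.E.D.

**1.4. Peaks.** At a peak $XT^{-c}Z^{-1}$, the functions $X(x)$ and $Z(x+c)$ are defined on the same line. Put $\sigma=\sigma_X$, so that $\sigma(x)=t/x$. The second function is invariant under
$$\sigma'(x)=\frac{t'}{x+c}-c,$$
provided that, when $Z=D$, we replace $c$ by whichever of $c\pm1$ has the larger modulus. We make this replacement. By admissibility and the absence of cancellations and of (c), (e), (h), the possibilities are:

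| $X$ | $t$ | $t'$ | $c$ |
|---|---|---|---|
| $A$ | $1$ | $1$ | $c\ne0$ |
| $B$ | $2$ | $2$ | even, $\lvert c\rvert\ge4$ |
| $D$ | $-1$ | $2$ | odd, $\lvert c\rvert\ge3$ |

The product $\sigma\sigma'$ has a matrix with trace $t+t'-c^2$ and determinant $tt'$. Consequently
$$\sigma\sigma'\text{ has order }3\text{ if }X=A,\ c=\pm1,\text{ and infinite order otherwise.} \tag{1.4}$$

**1.5. Runs.** A *run* of length $r\ge0$ is a subword
$$\Phi=T^{b_r}X_r\cdots T^{b_1}X_1T^{b_0}$$
with only down letters. We regard it as a rational function. Its degree is a power of two, and only $X_1$ can differ from $A$.

**1.5.1. Lemma.** *Let $\pi$ be a seed and $r\ge1$. Then $\Phi^*\pi$ is the full preimage of those points of $\pi$ which are not branch values of $T^{b_r}X_r$. The map $\Phi$ is unramified there, and $\Phi^*\pi$ is integral and Galois stable. If $X_1=A$, all its points are irrational.*

**Proof.** Pull back one letter at a time. A branch value of the first letter encountered contributes nothing, since its preimages are double. Preimages of algebraic integers are algebraic integers.

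Under $A$, the preimages of an algebraic integer other than $\pm2$ are irrational units. Their integer translates are not branch values of $A$ or $D$. Finally, $b\pm2\sqrt2$ is a unit only for $b=\pm3$. A branch value of $B$ could therefore be met only in the excluded pattern (a). Q.E.D.

In particular, the cardinality of $\Phi^*\pi$ is $0$, $\deg\Phi$ or $2\deg\Phi$.

## §2. Finite sets of algebraic integers

We keep the notation of 1.4. The following observation will be used repeatedly. If $S$ is Galois stable, so is $S\setminus\sigma S$, and this set meets each $\sigma$-orbit in $S+\sigma S$ exactly once. Hence
$$\mathbb Q(u)=\mathbb Q(u+\sigma u)\qquad\text{for }u\in S\setminus\sigma S,\ u\ne0,\infty. \tag{2.1}$$

**2.1. Lemma.** *At a peak $XT^{-c}Z^{-1}$, let $\Psi$ be a run of the inverse word beginning with $Z$. Let $S=\Psi^*\pi\ne0$ for a seed $\pi$. If $S=\sigma S$, then $X=Z=A$, the run has length one, and*
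$$S=\{x:x^2+cx+1=0\}=A^*\{2,-c\}.$$

**Proof.** The set $S$ is also invariant under $\sigma'$.

Suppose $\sigma\sigma'$ has infinite order. Then $S$ consists of its fixed points, so $|S|=2$ and $\deg\Psi=2$. A nonzero pullback of a seed by $B$ has four points. Thus $Z=X=A$, and the fixed points are the roots of $x^2+cx+1$.

Suppose $\sigma\sigma'$ has order three. Since $|S|$ is a power of two, $S$ contains a fixed point $\xi$. Now $A(\xi+c)=c$ is rational. Lemma 1.5.1, applied to the rest of the run, shows that $\Psi$ has length one. Hence $|S|\le4$. The two fixed points are Galois conjugate, so both lie in $S$, and no room is left for an orbit of size three. Q.E.D.

**2.2. Lemma.** *At a peak, let $S$ be a Galois stable, $\sigma'$-invariant class such that $S\cup\sigma S$ is integral. Let $\Phi$ be a run of length $r$ beginning with $X$, and suppose $S+\sigma S=\Phi^*\pi$ for a seed $\pi$. Assume one of the following:*

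1. *$r=1$ and $\pi$ is rational;*
2. *$r=1$ and $\pi$ is irrational;*
3. *$r=2$ and $\pi$ is rational.*

*In cases 2 and 3, assume also that $S+\rho S$ is $G_X$-invariant for every $\rho\in G_X$. Then $S=\sigma S$.*

**Proof.** Integrality and $\sigma'$-invariance give
$$x\mid t,\qquad x+c\mid t',\qquad \sigma'x\mid t\qquad(x\in S). \tag{2.2}$$
Suppose $u\in S\setminus\sigma S$, and put $w=X(u)$. By Lemma 1.5.1, the three cases give respectively:

1. $w$ is a rational integer and is not a branch value of $X$;
2. $w\in\mathbb Z\pm2\sqrt2$;
3. $w+b$ is a quadratic unit of norm $1$ for some $b\in\mathbb Z$.

Below, a bar and $\mathrm N$ denote quadratic conjugation and norm.

*The case $X=A$.* Here $u$ is a unit different from $\pm1$. By (2.1) it is quadratic. Since $\bar u\ne\sigma u$, its norm is $-1$. Thus $w=u-\bar u$ has trace zero, and $w^2=e^2+4$, where $e=u+\bar u$.

Case 2 gives $w^2=8$. Case 3 gives $b^2-e^2=5$. Either way $e=\pm2$, so
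$$u=\varepsilon\pm\sqrt2,\qquad\varepsilon\in\{1,-1\}. \tag{2.3}$$
Since $u+c$ is a unit and $c\ne0$, we have $c=-2\varepsilon$. Then $\sigma'u=3\varepsilon\pm\sqrt2$ has norm $7$, contrary to (2.2).

*The case $X=B$.* If $u$ is rational, the first two conditions in (2.2) force $u=\pm2$, $c=\mp4$. Then $\sigma'u=\pm3$, which is impossible.

Thus $u$ is quadratic. Put $p=\mathrm N(u)$ and $q=\mathrm N(u+c)$. We have
$$c\,\mathrm{Tr}(u+c)=q+c^2-p,\qquad q\,\mathrm N(\sigma'u)=(q-2)(c^2-2)+2p.$$
All three norms lie in $\{\pm1,\pm2,\pm4\}$, and $c^2-2\ge14$. The second equation therefore forces $q=2$. The first then gives $c\mid2-p$.

If $p=2$, then $\sigma u=\bar u\in S$, a contradiction. If $p=-4$, then $u$ is twice a unit and $4\mid q$, again a contradiction. There remains $p=-2$, $c=\pm4$, which gives $w=u-\bar u=\pm\sqrt{17}$. This fits none of the three cases.

*The case $X=D$.* Again $u$ is a unit. In case 1, the number $z=u-1/u$ satisfies $z^2-wz+4=0$. Hence $u\ne\pm1$, and $u$ is quadratic by (2.1). Since $\bar u\ne-1/u$, its norm is $1$. Then $z=u-\bar u$ has trace zero, so $w=0$, which is a branch value.

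In cases 2 and 3 we have
$$S+\sigma S=(S+\sigma_+S)+(S+\sigma_-S).$$
The fibre $D^{-1}(w)$ is therefore disjoint from one of the two summands. Changing $x$ to $-x$ if necessary, we may assume $S\cap D^{-1}(w)=\{u,\sigma_+u\}$.

Put $y=B(u+1)-3$. Galois stability gives $\mathbb Q(y)=\mathbb Q(w)$, and (1.1) gives $A(y)=w-2$. The argument leading to (2.3) now shows that $y=\varepsilon\pm\sqrt2$.

The points $u,\sigma_+u$ are the roots of $x^2-(1+y)x-y$. Write $c=1-2n$, so that $n\ne0,1$. By (2.2), the number
$$\tfrac12(u+c)(\sigma_+u+c)=2n^2-(3+\varepsilon)n+1\mp n\sqrt2$$
divides $2$. Its norm is $-7$ for $(\varepsilon,n)=(1,2)$. In all other cases its rational part is at least $2|n|+1$, so its norm is at least $7$. This is a contradiction. Q.E.D.

**2.3. Lemma.** *Let $T^aAT^bX$ be a run, and let $0\ne\pi\in\mathcal K_X$. Put $\omega=\{a+A(b+p):p\in\pi\}$. Then:*

(i) *the class $\omega+\sigma_A\omega$ is not integral;*

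(ii) *at a peak whose down letter is $B$, there is no integral, Galois stable, $\sigma'$-invariant class $S$ with $S+\sigma_BS=B^*\omega$.*

**Proof.** We distinguish the two types of $\pi$.

*The rational type.* Here $b+\pi=\{p,p'\}$ with $|p-p'|\in\{4,8\}$. Write $v=a+A(p)$ and $v'=a+A(p')$. These points are distinct, and at least one is not an algebraic integer. If $pp'\ne0$, then
$$|v-v'|=|p-p'|\Bigl(1-\frac1{pp'}\Bigr)\ge\frac{16}5. \tag{2.4}$$

If (i) fails, then $v'=1/v$. This is impossible for $pp'=0$, since $A(\pm4)$ and $A(\pm8)$ are not integers. Otherwise (2.4) lets us assume $|v|<1/3$. Since $v\equiv1/p\pmod{\mathbb Z}$, we get $v=1/p$ and $a=-p$. The equation $v'=p$ becomes $A(p')=2p$. This forces $p=p'=\pm1$, a contradiction.

Suppose $S$ is as in (ii). Every $y\in S$ satisfies $y+c\mid2$, where $c$ is even and $|c|\ge4$. Thus $0\notin S$, so $\infty\notin\omega$. By (2.1), there are integers $y,y'\in-c+\{\pm1,\pm2\}$ with $B(y)=v$ and $B(y')=v'$. They have the same sign, and
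$$|v-v'|=|y-y'|\Bigl(1-\frac2{yy'}\Bigr).$$
Comparison with (2.4) gives $|y-y'|=|p-p'|=4$ and $yy'=2pp'$. In particular, $y,y'$ are even. But the denominators of $v,v'$ give $|y|=2|p|$ and $|y'|=2|p'|$, a contradiction.

*The irrational type.* Here $X=B$ and $b\ne\pm3$. Put $\beta=b+2\sqrt2$ and $\mu=b^2-8$. Thus $\mu\in\{-8,-7,-4\}$ or $\mu\ge8$. We have $\omega=\{v,\bar v\}$, where
$$v=a+A(\beta)=a+b+\frac b\mu+2\Bigl(1-\frac1\mu\Bigr)\sqrt2$$
is not an algebraic integer.

If (i) fails, then $v\bar v=1$, that is,
$$(\mu(a+b)+b)^2=9\mu^2-16\mu+8.$$
For the three negative values of $\mu$, the right side is $712$, $561$, $216$. For $\mu\ge8$, it lies strictly between $(3\mu-3)^2$ and $(3\mu-2)^2$. It is never a square.

Suppose $S$ is as in (ii). By (2.1), $v=B(y)$ for some $y=e+d\sqrt2\in\mathbb Z[\sqrt2]$. Then $2/y-1/\beta$ is integral. Comparing valuations, we get $y=\beta\delta$ with $\delta$ an integral divisor of $2$. If $b$ is even, $\delta$ is twice a unit.

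Put $\nu=\mathrm N(\delta)\in\{\pm1,\pm2,\pm4\}$. The coefficients of $\sqrt2$ in $v=B(y)$ give
$$d=2+\frac{4-2\nu}{\nu\mu-2}.$$
For even $b$ we have $\nu=\pm4$. For odd $b$ we have $\mu=-7$ or $\mu\ge17$. Unless $\nu=2$, the fraction is nonzero and either has modulus less than $1$ or equals $6/5$. Hence $\nu=2$, $d=2$, and $b$ is odd. But then $e^2=2b^2-8\equiv2\pmod4$. Q.E.D.

## §3. Descent of square classes

**3.1. The fields of a word.** Fix a reduced word (1.2). In $k((1/x))$, put
$$x_i=T^{a_i}X_i^{e_i}\cdots X_1^{e_1}T^{a_0}(x),\qquad K_{ij}=k(x_i,\dots,x_j).$$
We call the passage from $x_{i-1}$ to $x_i$ *step $i$*. A down step makes $x_i$ a rational function of $x_{i-1}$, and an up step does the opposite. We freely add integers to the coordinates $x_i$.

For a down step $s$, let $\mathcal H_s$ be the group of 1.3, on the $x_s$-line. Each statement below has a *reversed* form, obtained by applying it to the inverse word.

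**3.2. Theorem.** *Let $i\le n\le j$. Assume either that $n=j$, or that $n+2\le j$, step $n+1$ is down and step $n+2$ is $A^{-1}$. Let $f\in K_{nj}^\times$ be a square in $K_{ij}$.*

*Then $f\sim\pi$ in $K_{nj}$ for some $\pi\in\mathcal H_s$, where $s$ is the last down step with $i<s\le n$. If there is no such step, $f$ is a square in $K_{nj}$.*

We prove this together with a statement about two successive down steps.

**3.3. Proposition.** *Let $s\le m<j$. Suppose steps $s$ and $m+1$ are down and all steps between them are up. Let $S$ be the pullback of an element of $\mathcal H_s$ to the $x_m$-line.*

*Among steps $m+1,\dots,j$, let the initial run have length $r$, and let $Y^{-1}$ be the next letter, if there is one. Suppose $S\sim f$ in $K_{mj}$ with $f\in K_{m+1,j}$. If $r\ge3$, or if $r=2$ and $Y=B$, suppose moreover that $f\in K_{m+2,j}$.*

*Then either $S=0$, or $m=s+1$, steps $m,m+1$ form a peak $AT^{-c}A^{-1}$, and $S=A^*\{2,-c\}$.*

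In both cases of the conclusion, $S$ is the pullback of an element of $\mathcal H_{m+1}$.

We use simultaneous induction on the *size*, for both orientations. The size is $j-i$ for the theorem and $j-s+1$ for the proposition.

**3.4. Proof of Theorem 3.2.** Assume the proposition for sizes at most $j-i$. Let $s_1<\dots<s_l$ be the down steps in $(i,n]$. If there are none, then $K_{ij}=K_{nj}$.

Otherwise, Kummer theory gives $f\sim\pi_1$ in $K_{s_1j}$ with $\pi_1\in\mathcal H_{s_1}$. Suppose $f\sim\pi_p$ in $K_{s_pj}$, where $\pi_p\in\mathcal H_{s_p}$ and $p<l$. Apply the proposition with $s=s_p$ and $m+1=s_{p+1}$. If $m+1<n$, then $f\in K_{m+2,j}$. If $m+1=n$, our assumption on $n$ makes the additional hypothesis unnecessary.

Thus $f$ is equivalent in $K_{mj}$ to an element of $\mathcal H_{m+1}$. By Kummer theory, it is equivalent in $K_{m+1,j}$ to a possibly different element of that group. We continue until we reach $K_{s_lj}=K_{nj}$. Q.E.D.

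**3.5. Two consequences.** Let $p\le q$. The reversed theorem, for sizes at most $q-p$, gives the following facts.

**(I)** *A class on the $x_p$-line which is a square in $K_{pq}$ has the form $\Phi^*\pi$. Here $\Phi$ is the initial run of steps $p+1,\dots,q$, and $\pi\in\mathcal H_Y$ for the next letter $Y^{-1}$. If there is no such letter, the class is zero.*

In particular, such a class is integral, by Lemma 1.5.1.

**(II)** *If step $p+1\le q$ is a down letter $X$, then $\mathrm{Gal}(K_{pq}/K_{p+1,q})$ is a subgroup of $G_X$ containing $\sigma_X$. It equals $G_X$ unless $X=D$ and step $p+2$ is $A^{-1}$.*

To prove (II), use (I) to find the elements of $\mathcal K_X$ which can be squares in $K_{p+1,q}$. There is nothing to prove for $q=p+1$. If step $p+2$ is up, apply the reversed Lemma 1.3.1.

If step $p+2$ is down, it is $A$. A nonzero class in question would then be a fibre of $A$ of the form $\{b\pm\sqrt\Delta\}$, with $\Delta\in\{4,16,8\}$. The equation $b^2-\Delta=1$ gives $X=B$ and $b=\pm3$, which is excluded by (1.3a).

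**3.6. Proof of Proposition 3.3.** By induction, the preceding statements are available within $[m,j]$ in both orientations. Let $X$ be the letter of step $m+1$, put $\sigma=\sigma_X$, and let $\Phi$ be the initial run. We may assume $S\ne0$.

For $\rho\in\mathrm{Gal}(K_{mj}/K_{m+1,j})$, we have $\rho S\sim f\sim S$. Hence (I) gives
$$S+\rho S=\Phi^*\pi_\rho,\qquad\pi_\rho\in\mathcal H_Y, \tag{3.1}$$
with $\pi_\rho=0$ if $Y$ is absent. By (II), this applies to $\rho=\sigma$. Since $S$ is integral, so is $S\cup\sigma S$.

**3.6.1. Adjacent down steps.** If $m=s$, then $X=A$ and $S$ is a seed consisting of units. The pattern (1.3a) is excluded, so $S=\{\pm1\}$.

Taking norms in $x^2-1\sim f$, we find that $-(x-1/x)^2$ is a square in $K_{m+1,j}$. Then $x-1/x\in K_{m+1,j}$, although $\sigma$ changes its sign. This is impossible.

**3.6.2. Short runs.** We now have $m>s$, so steps $m,m+1$ form a peak and $S$ is $\sigma'$-invariant. If $S=\sigma S$, Lemma 2.1 gives the required conclusion.

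Suppose from now on that $S\ne\sigma S$. Then $Y$ exists. By (II), (3.1) and Lemma 2.2, we must have $r\ge3$, or $r=2$ and $Y=B$. In both cases $f\in K_{m+2,j}$, and the Galois group in (3.1) is all of $G_X$.

**3.6.3. A second norm.** Choose $Q\in k(x_m)$ of class $S$, and write $Q=fy^2$ with $y\in K_{mj}$. For $\rho\in G_X$,
$$(\rho y/y)^2=\rho Q/Q.$$
Let $n$ be the least index such that $K_{mn}$ contains all the quotients $\rho y/y$. Since $S\ne\sigma S$, we have $n>m+r$, and step $n$ is up.

By Hilbert's Theorem 90, there is $y_0\in K_{mn}^\times$ with $\rho y_0/y_0=\rho y/y$ for all $\rho$. Put
$$\psi=Q/y_0^2=f\,(y/y_0)^2.$$
Then $\psi\in K_{m+1,n}$ and $y/y_0\in K_{m+1,j}$.

By minimality of $n$, some $\tau\in\mathrm{Gal}(K_{mn}/K_{m,n-1})$ moves one of the $\rho y_0/y_0$. The automorphism $\tau$ fixes $x_m,\dots,x_{n-1}$ and acts on $x_n$ by a homography. In particular, it commutes with $G_X$.

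It follows that $\tau y_0/y_0$ is not $G_X$-invariant, whereas its square $\psi/\tau\psi$ is. Kummer theory gives
$$\psi\cdot\tau\psi\sim\pi\ \text{ in }K_{m+1,n},\qquad 0\ne\pi\in\mathcal K_X. \tag{3.2}$$

Step $m+2$ is $A$. Let $\iota$ be its involution, given by (II), and put $g=\psi\cdot\iota\psi\in K_{m+2,n}$. Since $\iota f=f$, the element $g$ is a square in $K_{m+2,j}$. Taking norms in (3.2), we obtain
$$g\cdot\tau g\sim\omega\ \text{ in }K_{m+2,n}, \tag{3.3}$$
where $\omega$ is the class of Lemma 2.3 on the $x_{m+2}$-line.

**3.6.4. The case $r=2$, $Y=B$.** Here $\mathcal H_Y=\mathcal K_Y$, so (3.1) gives $n=m+3$. Thus $K_{m+2,n}=k(x_n)$, and $\tau$ acts on this field as $\sigma_B$.

Let $S'$ be the class of $g$ on the $x_n$-line. Equation (3.3) reads
$$S'+\sigma_BS'=B^*\omega.$$
In particular, $S'\ne0$. Since $g$ is a square in $K_{m+2,j}=K_{nj}$, fact (I) shows that $S'$ is the pullback of a seed by the run following $B^{-1}$. It is therefore integral, Galois stable, and invariant under the involution $\sigma'$ of that peak, read in the inverse word. This contradicts Lemma 2.3(ii).

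**3.6.5. The case $r\ge3$.** We first show that step $n-1$ is $A$. This is clear if $n-1=m+r$.

Otherwise there is an earlier up step; let $p$ be the last one before $n$. Some $\rho Q/Q\in k(x_m)$ is a square in $K_{mn}$ but not in $K_{m,n-1}$. Hence it is equivalent in $K_{m,n-1}=K_{mp}$ to a nonzero element of $\mathcal K_{X_n}$. The pullback of that element to the $x_p$-line is nonzero, by Lemmas 1.3.1 and 1.5.1. The reversed proposition on $[m,n]$ applies, because $k(x_m)\subset K_{m,p-2}$. It shows that exactly one step separates $p$ from $n$, and that this step is $A$.

We may therefore apply the reversed Theorem 3.2 on $[m+2,j]$, at the index $n$. It gives $g\sim g_0$ in $K_{m+2,n}$ for some $g_0\in k(x_n)$. By (3.3),
$$\omega\sim g_0\cdot\tau g_0\in k(x_n).$$

Step $m+3$ is $A$, and its involution on $K_{m+2,n}$ fixes $x_n$. Thus $\omega+\sigma_A\omega$ is a square in $K_{m+2,n}$. By (I) it is integral, contrary to Lemma 2.3(i).

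This proves Proposition 3.3 and completes the induction. Q.E.D.

**3.7. Proof of the main theorem.** Suppose a nontrivial element of $F$ maps to the identity of $\mathcal G$. By Lemma 1.2.1, represent it by a reduced word (1.2). Then $x_N=x\in k(x_0)$.

If the word has no up letter, it is either a nontrivial translation or a rational function of degree at least two. Neither is the identity.

Otherwise let $n$ be the last up step, and write $x_N=\Phi(x_n)$, where $\Phi$ is a run. By the reversed form of (II), the involution $\sigma=\sigma_{X_n}$ extends to an automorphism of $K_{0n}$ over $K_{0,n-1}$. It fixes $x_N$, so $\Phi\circ\sigma=\Phi$.

In particular, $\Phi$ is not a translation. Steps $n,n+1$ therefore form a peak, and $\Phi$ is also invariant under the corresponding involution $\sigma'$. By (1.4), the group generated by $\sigma$ and $\sigma'$ is infinite or has order six. But its order must divide $\deg\Phi$, which is a power of two. This contradiction proves that $F\to\mathcal G$ is injective. Q.E.D.
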